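\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Time-fractional flows with time-dependent constraints]
{A short existence proof for time-fractional gradient flows
with time-dependent constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's existence theorems for
time-fractional gradient flows of time-dependent convex functionals in
real Hilbert spaces. Only the memory kernel is regularized, and a
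single pointwise inequality yields all the a priori estimates. The
argument needs no measurable version of the Kenmochi condition, so the
usual condition alone gives a strong solution for every
square-integrable force. The energy is bounded and the solution is
continuous for a class of forces that includes all bounded ones.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T\in(0,\infty)$ and a real Hilbert space $H$, not necessarily
separable, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let
$\varphi^t\colon H\to(-\infty,\infty]$, $t\in[0,T]$, be proper, convex
and lower semicontinuous. We write $D(\varphi^t)$ for the set where
$\varphi^t$ is finite, and $\xi\in\partial\varphi^t(x)$ when
$x\in D(\varphi^t)$ and
\[
 \varphi^t(x)-\varphi^t(z)\le(\xi,x-z)\quad\text{for all }z\in D(\varphi^t).
\]
With the convolution $(k*v)(t)=\int_0^tk(t-s)v(s)\dd s$, the problem
studied here is
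\begin{equation}\tag{P}\label{P}
 \partial_t[k*(u-u_0)](t)+\partial\varphi^t(u(t))\ni f(t),
 \qquad 0<t<T.
\end{equation}
The kernel is subject to the following standing hypothesis.
\begin{itemize}
\item[(PC)] Both $k$ and a second kernel $\ell$ are nonnegative,
nonincreasing and locally integrable on $[0,\infty)$, and $k*\ell=1$ on
$(0,\infty)$.
\end{itemize}
The pair $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$,
$\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $0<\alpha<1$ gives the Caputo
derivative of order $\alpha$.

For the ordinary time derivative, the theory of such equations is due to
K\=omura \cite{Ko} and Br\'ezis \cite{Br} when the functional is fixed.
Time-dependent functionals were treated by Kenmochi \cite{Ke75,Ke81} and
Yamada \cite{Ya}, among others. For a fractional derivative and a fixed
functional, \eqref{P} was solved by Akagi \cite{Ak}; see also Li and
Salgado \cite{LS} for a construction by time discretization, and Akagi
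and Nakajima \cite{AN} for nonconvex energies.

Nakajima \cite{Na} proved existence for time-dependent functionals, in
two stages. For $f\in W^{1,2}(0,T;H)$ he assumes the Kenmochi condition
(A1) below. He adds a viscosity term $\nu\partial_tu$, replaces
$\varphi^t$ by its Moreau--Yosida regularization, and combines
Kenmochi's first-order chain rule with Akagi's inequality for the product
of the local and nonlocal derivatives. For $f\in L^2(0,T;H)$ he assumes
also a condition (A2), which asks that the comparison points in (A1) can
be chosen measurably along trajectories. This stage uses a second
approximation, a fractional chain rule, and a further fixed point
argument for functionals that take negative values.

Our purpose is to obtain both results from one approximation and one
estimate. We write \eqref{P} as
\[
 u=u_0+\ell*w,\qquad f-w\in\partial\varphi^t(u),
\]
and replace $\ell*w$ by $\lambda w+\ell*w$, leaving $\varphi^t$
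unchanged. Two observations then shorten the proof. First, the comparison
point in (A1) can be eliminated \emph{before} one integrates over the
past (Lemma~\ref{L:two}). Nothing has to be selected measurably, and (A2)
is not needed. Second, the operator $w\mapsto\lambda w+\ell*w$ preserves
order and is the exact inverse of the regularized derivative. It turns
the chain rule into the pointwise inequality \eqref{E:main}, which
contains both the $L^2$ estimate and the energy bound. We never test with
$\partial_tu$ or differentiate $f$.

Several ingredients are borrowed. The regularization is the Yosida
approximation of the nonlocal derivative, as in \cite{Gr,Za,VZ}, and the
passage to the limit follows the scheme of Br\'ezis, Crandall and Pazy
\cite{BCP} for sums of monotone operators. Convexity inequalities for
regular kernels appear in \cite{Za} and \cite[Proposition~3.4]{Ak}. Our
Lemma~\ref{L:chain} is essentially \cite[Lemma~4.5]{Na} with (A2)
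removed. For time-independent functionals, energy bounds under the
condition $\ell*\|f\|^2\in L^\infty$ are found in \cite{LS,AN}. These
references are given for credit: the only results used without proof in
Sections~\ref{S:pre}--\ref{S:exist} are textbook facts and the classical
property of scalar kernels stated in Proposition~\ref{P:CN}.

\bigskip\noindent{\bf Plan of the paper.}
Section~\ref{S:main} states the theorems, and Section~\ref{S:pre} recalls
resolvents and regularized kernels. Section~\ref{S:dev} derives the
inequalities we need. Uniqueness is proved in Section~\ref{S:uniq} and
existence in Section~\ref{S:exist}. Section~\ref{S:app} records the
consequence for the $p$-Laplacian on moving domains.

\bigskip\noindent{\bf Notation.}
We put $\cH=L^2(0,T;H)$, $K=\|k\|_{L^1(0,T)}>0$ and
$N=\|\ell\|_{L^1(0,T)}$. Relations between functions of time hold almost
everywhere in $(0,T)$, and measurable means strongly measurable. The
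letter $C$ denotes constants that may change from line to line.

\section{Main results}\label{S:main}

The notion of solution is that of \cite{Na}.

\begin{definition}[Strong solutions]
Given $u_0\in H$ and $f\in\cH$, we call $u\in\cH$ a \emph{strong
solution} of \eqref{P} if $k*(u-u_0)$ lies in $W^{1,2}(0,T;H)$, vanishes
at $t=0$, and satisfies
$f(t)-\partial_t[k*(u-u_0)](t)\in\partial\varphi^t(u(t))$ for a.e.\ $t$.
\end{definition}

\begin{theorem}[Uniqueness and continuous dependence]\label{T:uniq}
Assume \textup{(PC)}. If $u_i$ is a strong solution of \eqref{P} with
data $(u_{0,i},f_i)\in H\times\cH$ for $i=1,2$, then
\[
 \|u_1-u_2\|_{\cH}^2\le 2T\|u_{0,1}-u_{0,2}\|^2+4N^2\|f_1-f_2\|_{\cH}^2 .
\]
\end{theorem}

For existence we assume the Kenmochi condition in the form used in
\cite{Na}.
\begin{itemize}
\item[(A1)] For some $c_1\ge0$, whenever $0\le s\le t\le T$ and
$z\in D(\varphi^s)$, one can find $\tilde z\in D(\varphi^t)$ with
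\begin{align*}
 \|\tilde z-z\|&\le c_1(t-s)\bigl(1+|\varphi^s(z)|\bigr)^{1/2},\\
 \varphi^t(\tilde z)&\le\varphi^s(z)+c_1(t-s)\bigl(1+|\varphi^s(z)|\bigr).
\end{align*}
\end{itemize}

\begin{theorem}[Existence of strong solutions]\label{T:exist}
Assume \textup{(PC)} and \textup{(A1)}, and let $u_0\in D(\varphi^0)$ and
$f\in L^2(0,T;H)$. Then \eqref{P} has exactly one strong solution $u$.
If moreover
\begin{equation}\label{E:f}
 \ell*\|f\|^2\in L^\infty(0,T),
\end{equation}
then $u\in C([0,T];H)$, $u(0)=u_0$, and
\[
 \varphi^{\bullet}(u(\bullet))\in L^\infty(0,T),\qquad
 \ell*\|\partial_t[k*(u-u_0)]\|^2\in L^\infty(0,T).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{T:uniq} is \cite[Theorem~2.2]{Na}. The first assertion of
Theorem~\ref{T:exist} is \cite[Theorem~2.5]{Na} without the hypothesis
(A2). The second contains \cite[Theorem~2.3]{Na}, because \eqref{E:f}
holds for every $f\in L^\infty(0,T;H)$, hence for every
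$f\in W^{1,2}(0,T;H)$.
\end{remark}

\section{Preliminaries}\label{S:pre}

\subsection{Subdifferential operators}
We use the following standard facts \cite[Chapter~II]{Br}. Each
$\partial\varphi^t$ is monotone. For $\lambda>0$ and $y\in H$, the
minimum
\[
 \varphi^t_\lambda(y)=\min_{x\in H}
 \Bigl\{\varphi^t(x)+\frac{\|x-y\|^2}{2\lambda}\Bigr\}
\]
is attained at a single point $x=J^t_\lambda y$, characterized by
$(y-x)/\lambda\in\partial\varphi^t(x)$. The maps $J^t_\lambda$ and
$I-J^t_\lambda$ are $1$-Lipschitz, and $\varphi^t_\lambda$ is continuous
on $H$.

\subsection{Nonlocal time-differential operators}
For $v,w\in\cH$, the relations $k*v=1*w$ and $v=\ell*w$ are equivalent:
convolve the second with $k$, or convolve the first with $\ell$ and
differentiate. Hence $u$ is a strong solution of \eqref{P} if and only if
there is $w\in\cH$ with
\begin{equation}\label{E:V}
 u=u_0+\ell*w,\qquad f(t)-w(t)\in\partial\varphi^t(u(t)),
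\end{equation}
and in that case $w=\partial_t[k*(u-u_0)]$.

\begin{proposition}[{Cl\'ement and Nohel \cite[Theorem~2.2]{CN}; see also
\cite[Section~2.1]{VZ}}]\label{P:CN}
Assume \textup{(PC)} and let $\lambda>0$. The solution $k_\lambda$ of the
scalar equation $\lambda k_\lambda+\ell*k_\lambda=1$ is nonnegative,
nonincreasing, and belongs to $W^{1,1}(0,T)$.
\end{proposition}

Put $\rho_\lambda=-k_\lambda'\ge0$. For integrable functions with values
in $\mathbb R$ or $H$, define
\[
 \cL_\lambda w=\lambda w+\ell*w,\qquad
 \cB_\lambda v=\partial_t(k_\lambda*v)=k_\lambda(0)v-\rho_\lambda*v .
\]
Equivalently,
\begin{equation}\label{E:B}
 (\cB_\lambda v)(t)=k_\lambda(t)v(t)
 +\int_0^t\rho_\lambda(t-s)\bigl(v(t)-v(s)\bigr)\dd s .
\end{equation}
The two operators commute, so the equation for $k_\lambda$ gives
\begin{equation}\label{E:inv}
 k_\lambda*\cL_\lambda w=1*w,\qquad
 \cB_\lambda\cL_\lambda=\cL_\lambda\cB_\lambda=I .
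\end{equation}
Since $\ell\ge0$, the operator $\cL_\lambda$ preserves inequalities
between real functions. Finally, put $m_\lambda(s)=s\rho_\lambda(s)\ge0$.
Integration by parts and $\ell*k_\lambda\le1$ give
\begin{equation}\label{E:mass}
 tk_\lambda(t)+\int_0^tm_\lambda(s)\dd s=\int_0^tk_\lambda(s)\dd s
 =[k*(\ell*k_\lambda)](t)\le K .
\end{equation}

\section{Some devices}\label{S:dev}

\subsection{Time-dependent subdifferentials}
Assume (A1) and set $c_*=c_1+Kc_1^2/2$. The next inequality compares two
times and does not mention the point $\tilde z$.

\begin{lemma}\label{L:two}
If $0\le s\le t\le T$, $z\in D(\varphi^s)$ and
$\xi\in\partial\varphi^t(x)$, then
\begin{equation}\label{E:two}
 \varphi^t(x)-\varphi^s(z)\le(\xi,x-z)
 +(t-s)\Bigl[\frac{\|\xi\|^2}{2K}+c_*\bigl(1+|\varphi^s(z)|\bigr)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $a=1+|\varphi^s(z)|$ and take $\tilde z$ from (A1). Then
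\[
 \varphi^t(x)\le\varphi^t(\tilde z)+(\xi,x-\tilde z)
 \le\varphi^s(z)+(\xi,x-z)+c_1(t-s)\bigl(a+\|\xi\|a^{1/2}\bigr),
\]
and $c_1\|\xi\|a^{1/2}\le\|\xi\|^2/(2K)+Kc_1^2a/2$.
\end{proof}

The following facts are due to Kenmochi \cite{Ke81}. They follow quickly
from \eqref{E:two}, so we include a proof.

\begin{lemma}\label{L:basic}
\textup{(i)} There is $c_0\ge0$ such that
$\varphi^s(z)\ge-c_0(1+\|z\|)$ for all $s\in[0,T]$ and $z\in H$.

\textup{(ii)} Let $\lambda>0$, $y\in\cH$ and $x(t)=J^t_\lambda y(t)$.
Then $x\in\cH$ and $\varphi^\bullet(x(\bullet))$ is measurable. If $y$ is
essentially bounded, so are $x$ and $\varphi^\bullet(x(\bullet))$.
\end{lemma}

\begin{proof}
(i) Choose a finite set $F\subset[0,T]$ such that every $s\in[0,T]$ has
some $t\in F$ with $t\ge s$ and $c_*(t-s)\le1/2$. For each $t\in F$ fix
one pair $(x,\xi)$ with $\xi\in\partial\varphi^t(x)$. Then \eqref{E:two}
gives $\varphi^s(z)+\frac12|\varphi^s(z)|\ge-C(1+\|z\|)$ for
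$z\in D(\varphi^s)$, and we may take $c_0=2C$.

(ii) First let $y$ be a point of a fixed ball in $H$, and put
$x_t=J^t_\lambda y$. Applying (A1) to one point of $D(\varphi^0)$
provides competitors in the minimum that defines $\varphi^t_\lambda(y)$,
and shows that
\[
 \varphi^t(x_t)+\frac{\|x_t-y\|^2}{2\lambda}=\varphi^t_\lambda(y)\le C .
\]
By (i), both $x_t$ and $\varphi^t(x_t)$ are therefore bounded, uniformly
in $t$ and in $y$ in the ball. Now use \eqref{E:two} with $x=x_t$,
$\xi=(y-x_t)/\lambda$ and $z=x_s$. Since
$2\lambda(\xi,x_t-x_s)=\|x_s-y\|^2-\|x_t-y\|^2-\|x_t-x_s\|^2$, we get
\[
 \varphi^t_\lambda(y)+\frac{\|x_t-x_s\|^2}{2\lambda}
 \le\varphi^s_\lambda(y)+C(t-s)\qquad(s\le t).
\]
Thus $\varphi^t_\lambda(y)-Ct$ is nonincreasing in $t$, and $x_t$ is
continuous wherever this function is, that is, outside a countable set.
So $J^t_\lambda y$ and $\varphi^t_\lambda(y)$ are measurable in $t$ and
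continuous in $y$, and the same holds for $\varphi^t(J^t_\lambda y)$.
Approximating $y\in\cH$ by simple functions gives the asserted
measurability. Lastly, $\|x(t)\|\le\|J^t_\lambda0\|+\|y(t)\|$, so
$x\in\cH$.
\end{proof}

\subsection{Fractional chain rules}

\begin{lemma}\label{L:chain}
Assume \textup{(A1)}. Let $u_0\in D(\varphi^0)$, $u,\xi\in\cH$ and
$\xi(t)\in\partial\varphi^t(u(t))$. Put $\Phi(t)=\varphi^t(u(t))$ and
$\Phi_0=\varphi^0(u_0)$, and suppose that $\Phi\in L^1(0,T)$. Then, for
every $\lambda>0$,
\[
 \cB_\lambda(\Phi-\Phi_0)\le\bigl(\xi,\cB_\lambda(u-u_0)\bigr)
 +\tfrac12\|\xi\|^2+c_*K(1+|\Phi_0|)+c_*\,m_\lambda*|\Phi| .
\]
\end{lemma}

\begin{proof}
Fix $t$ and use \eqref{E:two} with $x=u(t)$ and $\xi=\xi(t)$ twice. Take
$s=0$, $z=u_0$ and multiply by $k_\lambda(t)$. Then take $z=u(s)$,
multiply by $\rho_\lambda(t-s)$ and integrate over $s\in(0,t)$. By
\eqref{E:B}, the sum of the two inequalities says that
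$\cB_\lambda(\Phi-\Phi_0)-(\xi,\cB_\lambda(u-u_0))$ at time $t$ is at
most
\[
 \Bigl(tk_\lambda(t)+\int_0^tm_\lambda\Bigr)
 \Bigl[\frac{\|\xi(t)\|^2}{2K}+c_*\Bigr]
 +c_*tk_\lambda(t)|\Phi_0|+c_*(m_\lambda*|\Phi|)(t).
\]
Now apply \eqref{E:mass}.
\end{proof}

For the square of the norm there is no error term (cf.\ \cite{Za}).

\begin{lemma}\label{L:square}
Every $w\in\cH$ satisfies $\|\ell*w\|^2\le2\,\ell*(w,\ell*w)$.
\end{lemma}

\begin{proof}
Let $v=\cL_\lambda w$, so that $\cB_\lambda v=w$. Use
$\|v(t)\|^2-\|z\|^2\le2(v(t)-z,v(t))$ with $z=0$ and $z=v(s)$ in
\eqref{E:B}. This gives $\cB_\lambda\|v\|^2\le2(w,v)$. Applying
$\cL_\lambda$, we obtain
$\|\cL_\lambda w\|^2\le2\cL_\lambda(w,\cL_\lambda w)$. Both sides
converge in $L^1(0,T)$ as $\lambda\to0$, and the claim follows.
\end{proof}

\subsection{A Gronwall-type lemma}
For $\beta>0$ and a bounded function $g$, real or $H$-valued, let
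$\|g\|_\beta$ be the $L^\infty$ norm of $t\mapsto\e^{-\beta t}g(t)$ on
$(0,T)$. Then
\begin{equation}\label{E:weight}
 \|\ell*g\|_\beta\le\theta(\beta)\|g\|_\beta,\qquad
 \theta(\beta):=\int_0^T\e^{-\beta s}\ell(s)\dd s\to0
 \quad(\beta\to\infty).
\end{equation}

\begin{lemma}\label{L:gronwall}
There are $\lambda_0\in(0,1]$ and $C_0>0$ with the following property. If
$0<\lambda\le\lambda_0$, $M\ge0$ is a constant, and
$0\le g\in L^\infty(0,T)$ satisfies
$g\le M+c_*\cL_\lambda(m_\lambda*g)$, then $g\le C_0M$.
\end{lemma}

\begin{proof}
Choose $\lambda_0$ and $\beta$ with
$c_*K(\lambda_0+\theta(\beta))\le1/2$. By \eqref{E:mass} we have
$\|m_\lambda*g\|_\beta\le K\|g\|_\beta$. Hence
$\|g\|_\beta\le M+\frac12\|g\|_\beta$, and $C_0=2\e^{\beta T}$ will do.
\end{proof}

\section{Proof of Theorem \ref{T:uniq}}\label{S:uniq}

Let $u$, $w$, $f$ and $z$ be the differences of the two solutions, of the
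corresponding functions in \eqref{E:V}, of the forces and of the initial
values. Then $u=z+\ell*w$, and $(w,u)\le(f,u)$ by monotonicity. Since $z$
is constant, Lemma~\ref{L:square} gives
\[
 \|u\|^2=\|z\|^2+2\,\ell*(w,z)+\|\ell*w\|^2
 \le\|z\|^2+2\,\ell*(w,u)\le\|z\|^2+2\,\ell*(f,u).
\]
Integration over $(0,T)$ yields
\[
 \|u\|_\cH^2\le T\|z\|^2+2N\|f\|_\cH\|u\|_\cH
 \le T\|z\|^2+2N^2\|f\|_\cH^2+\tfrac12\|u\|_\cH^2 ,
\]
which is the assertion.\qed

\section{Proof of Theorem \ref{T:exist}}\label{S:exist}

Uniqueness follows from Theorem~\ref{T:uniq}. Below,
$0<\lambda\le\lambda_0$, and the constants $C$ do not depend on
$\lambda$.

\subsection{Approximate problem}
Let $f_\lambda(t)=f(t)$ if $\lambda\|f(t)\|^2\le1$, and $f_\lambda(t)=0$
otherwise. Then $f_\lambda$ is bounded, and $f_\lambda\to f$ in $\cH$ as
$\lambda\to0$. We look for $w_\lambda\in L^\infty(0,T;H)$ such that
\begin{equation}\label{E:approx}
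 u_\lambda:=u_0+\cL_\lambda w_\lambda,\qquad
 \xi_\lambda(t):=f_\lambda(t)-w_\lambda(t)\in\partial\varphi^t(u_\lambda(t)).
\end{equation}
As $u_\lambda+\lambda\xi_\lambda=u_0+\lambda f_\lambda+\ell*w_\lambda$,
the inclusion is equivalent to
\[
 w_\lambda(t)=f_\lambda(t)-\lambda^{-1}(I-J^t_\lambda)
 \bigl(u_0+\lambda f_\lambda(t)+(\ell*w_\lambda)(t)\bigr).
\]
By Lemma~\ref{L:basic}(ii), the right-hand side defines a map of
$L^\infty(0,T;H)$ into itself. By \eqref{E:weight}, this map is a
contraction for $\|\cdot\|_\beta$ once $\theta(\beta)<\lambda$. So
$w_\lambda$ exists. Moreover,
$u_\lambda(t)=J^t_\lambda(u_\lambda(t)+\lambda\xi_\lambda(t))$, so
$\Phi_\lambda(t):=\varphi^t(u_\lambda(t))$ belongs to $L^\infty(0,T)$ by
the same lemma.

\subsection{A priori estimate}
We have $\cB_\lambda(u_\lambda-u_0)=w_\lambda$ and
\[
 (\xi_\lambda,w_\lambda)+\tfrac12\|\xi_\lambda\|^2
 =\tfrac12\|f_\lambda\|^2-\tfrac12\|w_\lambda\|^2 .
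\]
Lemma~\ref{L:chain} therefore reads
\[
 \cB_\lambda\bigl(\Phi_\lambda-\varphi^0(u_0)\bigr)+\tfrac12\|w_\lambda\|^2
 \le C+\tfrac12\|f_\lambda\|^2+c_*\,m_\lambda*|\Phi_\lambda| .
\]
Applying $\cL_\lambda$ and using \eqref{E:inv}, we get
\begin{equation}\label{E:signed}
 \Phi_\lambda+\tfrac12\cL_\lambda\|w_\lambda\|^2
 \le C+\tfrac12\cL_\lambda\|f_\lambda\|^2
 +c_*\cL_\lambda(m_\lambda*|\Phi_\lambda|).
\end{equation}
The Cauchy--Schwarz inequality gives
$\|u_\lambda-u_0\|^2\le(1+N)\cL_\lambda\|w_\lambda\|^2$. Hence, by
Lemma~\ref{L:basic}(i) and Young's inequality,
\[
 |\Phi_\lambda|\le\Phi_\lambda+2c_0(1+\|u_\lambda\|)
 \le\Phi_\lambda+\tfrac14\cL_\lambda\|w_\lambda\|^2+C .
\]
Together with \eqref{E:signed}, this shows that the nonnegative bounded
function $E_\lambda=|\Phi_\lambda|+\frac14\cL_\lambda\|w_\lambda\|^2$
satisfies
\begin{equation}\label{E:main}
 E_\lambda\le C+\tfrac12\cL_\lambda\|f_\lambda\|^2
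 +c_*\cL_\lambda(m_\lambda*E_\lambda).
\end{equation}

Both estimates come from this inequality. First convolve it with
$k_\lambda\ge0$. By \eqref{E:inv} and \eqref{E:mass}, the function
$g=k_\lambda*E_\lambda$ satisfies
\[
 \tfrac14\int_0^t\|w_\lambda(s)\|^2\dd s\le g(t),\qquad
 g\le CK+\tfrac12\|f\|_\cH^2+c_*\cL_\lambda(m_\lambda*g).
\]
Lemma~\ref{L:gronwall} gives
\begin{equation}\label{E:L2}
 \|w_\lambda\|_\cH\le C .
\end{equation}
Second, $\cL_\lambda\|f_\lambda\|^2\le1+\ell*\|f\|^2$ by the choice of
$f_\lambda$. So Lemma~\ref{L:gronwall}, applied to \eqref{E:main} itself,
gives
\begin{equation}\label{E:Linf}
 |\Phi_\lambda|+\ell*\|w_\lambda\|^2\le C
 \qquad\text{if \eqref{E:f} holds.}
\end{equation}

\subsection{Convergence of approximate solutions}
By \eqref{E:L2}, the family $u_\lambda$ is bounded in $\cH$. Put
$d=w_\lambda-w_\mu$, so that
$\ell*d=u_\lambda-u_\mu-(\lambda w_\lambda-\mu w_\mu)$. Monotonicity
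gives
\[
 (d,\ell*d)\le h:=(f_\lambda-f_\mu,u_\lambda-u_\mu)
 -(d,\lambda w_\lambda-\mu w_\mu),
\]
and $h\to0$ in $L^1(0,T)$ as $\lambda,\mu\to0$. By Lemma~\ref{L:square},
$\|\ell*d\|_\cH^2\le2N\|h\|_{L^1(0,T)}\to0$. Hence $u_\lambda$ converges
in $\cH$ to some $u$. Along a sequence $\lambda\to0$ we also have
$u_\lambda(t)\to u(t)$ for a.e.\ $t$, and $w_\lambda\rightharpoonup w$
weakly in $\cH$. Then $u=u_0+\ell*w$ and
$\xi_\lambda\rightharpoonup\xi:=f-w$.

We identify $\xi$ by Minty's argument. Let $x(t)=J^t_1(u(t)+\xi(t))$ and
$\eta=u+\xi-x$. Then $x,\eta\in\cH$ by Lemma~\ref{L:basic}(ii), and
$\eta(t)\in\partial\varphi^t(x(t))$. Therefore
\[
 0\le(\xi_\lambda-\eta,u_\lambda-x)_\cH\longrightarrow
 (\xi-\eta,u-x)_\cH=-\|u-x\|_\cH^2 .
\]
So $u=x$ and $\xi=\eta$. Thus \eqref{E:V} holds, and $u$ is a strong
solution. Since $u=x$, Lemma~\ref{L:basic}(ii) also shows that
$\varphi^\bullet(u(\bullet))$ is measurable.

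Now assume \eqref{E:f}. The set $\{v\in\cH:\ell*\|v\|^2\le C\}$ is convex
and closed, hence weakly closed. So \eqref{E:Linf} gives
$\ell*\|w\|^2\le C$. Next, let $\ell_n=\min\{\ell,n\}$. The functions
$\ell_n*w$ are continuous on $[0,T]$ and vanish at $0$, and the
Cauchy--Schwarz inequality gives
\[
 \|\ell*w-\ell_n*w\|^2\le\|\ell-\ell_n\|_{L^1(0,T)}\;\ell*\|w\|^2
 \le C\|\ell-\ell_n\|_{L^1(0,T)}\to0 .
\]
Hence $u=u_0+\ell*w$ has a representative in $C([0,T];H)$ with
$u(0)=u_0$ (cf.\ \cite[Lemma~4.3]{AN}). Finally,
Lemma~\ref{L:basic}(i), lower semicontinuity and \eqref{E:Linf} give
\[
 -c_0(1+\|u(t)\|)\le\varphi^t(u(t))\le\liminf\Phi_\lambda(t)\le C
\]
for a.e.\ $t$, where the lower limit is taken along the chosen sequence.
So $\varphi^\bullet(u(\bullet))\in L^\infty(0,T)$.\qed

\section{Application}\label{S:app}

Consider the setting of \cite[Section~8]{Na}. Let $p\ge2$ and
$0<\alpha<1$, and let $U\subset\mathbb R^d$ be a smooth bounded domain.
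Let $\Omega_t=\Theta_t(\Omega_0)$ be smooth domains with
$\overline{\Omega_t}\subset U$. Here the $\Theta_t$ are $C^1$
diffeomorphisms of $\overline U$, $\Theta_0$ is the identity, and
$\Theta$ and $\nabla_x\Theta$ are continuously differentiable in $t$ on
$[0,T]\times\overline U$. Extend functions in $W^{1,p}_0(\Omega_t)$ by
zero, take $H=L^2(U)$, and put
\[
 \varphi^t(v)=\frac1p\int_{\Omega_t}|\nabla v|^p\dd x
 \quad\text{for }v\in W^{1,p}_0(\Omega_t),\qquad
 \varphi^t(v)=\infty\quad\text{otherwise}.
\]
This family satisfies (A1) by \cite[Lemmas~3.2.2 and~3.2.3]{Ke81}. For
the Caputo kernel, \eqref{P} becomes
\[
 \partial_t^\alpha(u-u_0)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f
 \quad\text{in }\Omega_t,\qquad u(t)\in W^{1,p}_0(\Omega_t).
\]
Theorem~\ref{T:exist} gives a unique strong solution for every
$u_0\in W^{1,p}_0(\Omega_0)$ and $f\in L^2(0,T;L^2(U))$. If
$f\in L^q(0,T;L^2(U))$ with $q>2/\alpha$, then \eqref{E:f} holds by
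H\"older's inequality, and so
\[
 u\in C([0,T];L^2(U))\cap L^\infty(0,T;W^{1,p}_0(U)).
\]
In \cite{Na} this regularity is obtained for
$f\in W^{1,2}(0,T;L^2(U))$.

\end{document}
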